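\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\fW}{{\mathfrak W}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{On boundary values of maps of the free ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the contractive noncommutative functions that have norm one on the distinguished boundary of the free ball, or of any non-square quantized Cartan domain of type I. No boundary regularity is assumed, and it suffices to know the norm on a set of positive measure on one sufficiently large matrix level. In particular, a map $\fB_d\to\fB_e$ with this property and with $d\geq 2$ is rational of degree at most $(e-1)/(d-1)$. We apply this to the isomorphism problem for multiplier algebras of noncommutative complete Pick spaces.
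\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A holomorphic map from the unit ball $\B_d\subset\C^d$, $d\geq2$, to another ball $\B_e$ can carry the sphere to the sphere in a very irregular way. Aleksandrov \cite{Ale} constructed nonconstant inner functions on $\B_d$, and L{\o}w \cite{Low} constructed proper maps between balls that are not rational. The rigidity theorems for maps with $e>d$ therefore assume smoothness at the boundary. Under such assumptions a proper map is rational (Forstneri\v{c} \cite{For}), and if $e<2d-1$ it is a linear embedding up to automorphisms (Faran \cite{Far}, Huang \cite{Hua}).

In operator algebra theory, maps between balls appear as the symbols of homomorphisms between multiplier algebras of complete Pick spaces. The noncommutative (nc for short) version of this picture concerns the free ball $\fB_d$ of strict row contractions, its subvarieties, and their algebras of bounded nc functions. Salomon, Shalit and Shamovich \cite{SSS1,SSS2} showed that weak-$*$ continuous isomorphisms of these algebras are given by composition with nc maps. See \cite{SSSS} for other operator balls. Such a map comes with no information about its smoothness at the boundary. Shamovich \cite{Sha} described the fixed points of self maps of $\fB_d$ without any boundary assumption and used them to study completely isometric isomorphisms. This work was completed by Belinschi and Shamovich \cite{BS}.

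The boundary behavior of nc maps was studied by Helton, Klep, McCullough and Slinglend \cite{HKMS}, on the free ball and on the quantizations $\fD_{p,q}$ of the Cartan domains of type I. Under a regularity assumption, they showed that a map carrying the whole topological boundary to the boundary is, after a normalization, the direct sum of the identity and another contractive map. That condition is very restrictive: it fails for the free Whitney map $(z_1^2,z_1z_2,z_2)$. The closer analog of a map between spheres is required to have norm one only on the distinguished boundary, which consists of the coisometries. Maps of this kind were introduced in \cite{HKMS} under the name of semi-distinguished ball maps, and only limited results were obtained for them.

In Section \ref{sec:main} we will classify these maps on every $\fD_{p,q}$ with $p<q$, with no regularity assumption. Let $f$ be a contractive $r\times s$ matrix of nc functions. We show that on level $n$ the multiplicity of $1$ as a singular value of the boundary value of $f$ is almost everywhere constant and is a multiple $n\kappa_n$ of $n$. The integer $\kappa_n$ is equal to its minimum $\kappa$ from an explicit level on. Moreover, $f$ is a linear fractional transform of a contractive function with only $r-\kappa$ rows, and the coefficients of the transform form a rational inner function of degree at most $(s-\kappa)/(q-p)$. Conversely, every such transform satisfies $\kappa_n\geq\kappa$ for all $n$. This is Theorem \ref{thm:main}.

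For an nc map $f\colon\fB_d\to\fB_e$ with $d\geq2$ the result is a dichotomy. Either $f$ is rational inner of degree at most $m=\lfloor(e-1)/(d-1)\rfloor$, or on every level $n\geq m+2$ almost all of its boundary values are strict contractions. Thus the free analogs of the theorems of Forstneri\v{c}, Faran and Huang hold with no smoothness at all. The degree bound is sharp, and it is the number that appears for $d\geq3$ in the degree conjecture of D'Angelo (see \cite{DKR}).

The proof starts from a transfer function realization of $f$ and studies its state equation \emph{outside} the domain. There the equation becomes finite dimensional along certain affine subspaces. These are Segre varieties of the distinguished boundary, and the idea of deducing rationality from them goes back to Webster \cite{Web} and Forstneri\v{c} \cite{For}. Divisibility by $n$ comes from Amitsur's theorem on generic matrices. The degree bound comes from block triangular points and resembles the Schreier--Lewin formula \cite{Lew}. The closest earlier result that we know on the constancy of a boundary rank is that of Greene, Richter and Sundberg \cite{GRS}, for inner multipliers of the Drury--Arveson space.

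In Section \ref{sec:application} we will show that a weak-$*$ continuous completely contractive isomorphism from the algebra of a subvariety of $\fB_e$ onto $H^\infty(\fB_d)$ is composition with a rational map, and that it is completely isometric if $e<2d-1$. We also give examples showing that the hypotheses are needed.

\section{Basic Definitions and Notations}\label{sec:notation}

We fix integers $1\leq p<q$. The level $\fD_{p,q}(n)$ is the set of $p\times q$ block matrices $X$ with blocks in $M_n(\C)$ and with $\|X\|<1$. We regard $X$ as an $np\times nq$ scalar matrix. The free ball is $\fB_d=\fD_{1,d}$. An nc function is a graded function that respects direct sums and similarities (see \cite{KV}). We write $\cS(r,s)$ for the set of $r\times s$ matrices $f$ of nc functions on $\fD_{p,q}$ such that $\|f(X)\|\leq1$ for all $X$. Here $r$ and $s$ are finite, and we allow them to be zero in intermediate statements.

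The distinguished boundary of level $n$ is $\partial_n=\{X: XX^*=I\}$. We equip it with the unitarily invariant probability measure. Let $f\in\cS(r,s)$. For $X\in\partial_n$ the function $t\mapsto f(tX)$ is bounded and holomorphic on the unit disc $\D$. By Fatou's theorem and the rotation invariance of the measure, the radial limit $f(X)=\lim_{t\uparrow1}f(tX)$ exists for almost every $X\in\partial_n$.

Let $\cH$ be a Hilbert space and consider a contraction
\[
U=\begin{pmatrix}A&B\\C&D\end{pmatrix}\colon\cH^p\oplus\C^s\to\cH^q\oplus\C^r .
\]
On level $n$ we identify $\C^n\otimes\cH^p$ with $\C^{np}\otimes\cH$, and similarly for $q$. Scalar matrices such as $X$ act on the first factor of the latter space, and we write $A$ for $I_n\otimes A$, and so on. The \emph{components} of $x\in\C^{np}\otimes\cH$ are its $np$ coordinates in $\cH$. We say that $U$ is a \emph{realization} of
\[
f(X)=D+CX(I-AX)^{-1}B .
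\]
Equivalently,
\begin{equation}\label{eq:system}
f(X)v=\eta\quad\Longleftrightarrow\quad U(Xy,v)=(y,\eta)\ \text{ for some }y\in\C^{nq}\otimes\cH ,
\end{equation}
and in this case $y=(I-AX)^{-1}Bv$. Every such $f$ belongs to $\cS(r,s)$. The realization theorem says that, conversely, every $f\in\cS(r,s)$ has a realization in which $U$ is unitary (see \cite{BMV}, and also \cite{AM,BGM}).

We call $f$ \emph{rational inner of degree at most $\mu$} if it has a realization in which $U$ is a coisometry and $\dim\cH\leq\mu$. In this case the radial limit $f(X)$ exists and is a coisometry for \emph{every} $X\in\partial_n$. Indeed, $UU^*=I$ gives
\[
I-f(tX)f(tX)^*=(1-|t|^2)\,k(t)k(t)^*,\qquad k(t)=C(I-tXA)^{-1}.
\]
The function $k$ is rational, and $f(tX)$ is rational and bounded on $\D$, hence continuous on $\overline{\D}$. So the left-hand side vanishes on the unit circle.

We will use three classical facts.
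\begin{itemize}
\item[(F1)] A holomorphic function on a polydisc that is rational in each variable separately is rational \cite[Chapter IX, \S5]{BM}.
\item[(F2)] If $L$ is a matrix of free polynomials, then the generic rank of $L$ on tuples of $n\times n$ matrices is divisible by $n$. This follows by Gaussian elimination from Amitsur's theorem that the generic $n\times n$ matrices generate a domain whose central localization is a division algebra \cite{Ami}, \cite[\S3.2]{Row}.
\item[(F3)] Let $\psi\not\equiv0$ be holomorphic on a connected open set of $nq\times np$ matrices, and let $\lambda>0$. Then $\{X\in\partial_n:\psi(\lambda X^*)=0\}$ is a null set. Indeed, the isometries form a real analytic submanifold whose real tangent spaces span the ambient space over $\C$.
\end{itemize}

\section{Main Result}\label{sec:main}

Let us fix $f\in\cS(r,s)$ and a unitary realization $U$ of $f$. For an arbitrary $nq\times np$ matrix $W$ we define
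\[
L(W)\colon\C^n\otimes(\cH^p\oplus\C^s)\to\C^n\otimes\cH^q,\qquad L(W)(x,v)=Ax+Bv-Wx,
\]
and we set $\cE(W)=\ker L(W)$. If $(x,v)\in\cE(W)$ and $\eta=Cx+Dv$, then $U(x,v)=(Wx,\eta)$. Hence
\begin{equation}\label{eq:energy}
\|x\|^2+\|v\|^2=\|Wx\|^2+\|\eta\|^2 .
\end{equation}
We also have $U^*(Wx,\eta)=(x,v)$. When $\|W\|<1$ we can solve this equation for $x$, and we get
\begin{equation}\label{eq:inside}
v=f(W^*)^*\eta .
\end{equation}

Our first goal is to understand $\cE(W)$ on the exterior region
\[
\Omega_n=\{W: W^*W>I\}.
\]
This set is open, and it is connected by the polar decomposition. Every $W\in\Omega_n$ has a left inverse $Y$ with $\|Y\|<1$. We call such a $Y$ \emph{admissible} for $W$, and we put
\[
T(W,Y)=(I-WY)(I-AY)^{-1}B\colon\C^{ns}\to\C^{nq}\otimes\cH .
\]

\begin{lem}\label{lem:exterior}
Let $Y$ be admissible for $W\in\Omega_n$. If $Yy=0$ and $y=L(W)(x,v)$, then
\begin{equation}\label{eq:x}
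x=Y(I-AY)^{-1}Bv
\end{equation}
and $y=T(W,Y)v$. The map $(x,v)\mapsto v$ is an isomorphism of $\cE(W)$ onto $\ker T(W,Y)$.
\end{lem}
\begin{proof}
Put $u=Ax+Bv$, so that $y=u-Wx$. Applying $Y$ gives $x=Yu$. Thus $u=(I-AY)^{-1}Bv$ and $y=(I-WY)u$. This proves the first claim. Taking $y=0$, we see that $\cE(W)$ is mapped injectively into $\ker T(W,Y)$. Conversely, if $x$ is defined by \eqref{eq:x}, then $L(W)(x,v)=T(W,Y)v$.
\end{proof}

Let us write
\[
\nu_n=\min\{\dim\cE(W):W\in\Omega_n\},
\]
and call $W\in\Omega_n$ \emph{regular} if the minimum is attained at $W$. If $Y_0$ is admissible for $W_0$, then $(Y_0W)^{-1}Y_0$ is a holomorphic choice of an admissible left inverse near $W_0$. By Lemma \ref{lem:exterior}, the non-regular points are locally the common zeros of the minors of order $ns-\nu_n$ of a holomorphic operator function. Since $\Omega_n$ is connected, they form a proper analytic subset of $\Omega_n$.

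The next lemma relates the exterior region to the boundary values.

\begin{lem}\label{lem:upper}
For almost every $X\in\partial_n$ we have $\dim\ker(I-f(X)f(X)^*)\leq\nu_n$.
\end{lem}
\begin{proof}
By (F3), the point $2X^*$ is regular for almost every $X\in\partial_n$. Fix such an $X$. For $0<|t|<1$ the matrix $tX$ is admissible for $t^{-1}X^*$, and
\[
T(t):=T(t^{-1}X^*,tX)=(I-X^*X)(I-tAX)^{-1}B
\]
is holomorphic on $\D$. Let $v\in\C^{ns}$ and $y=(I-tAX)^{-1}Bv$. Since $X^*X$ is a projection and $U$ is unitary, \eqref{eq:system} gives
\begin{equation}\label{eq:defect}
\|T(t)v\|^2=\|y\|^2-\|Xy\|^2\leq\|y\|^2-\|tXy\|^2=\|v\|^2-\|f(tX)v\|^2 .
\end{equation}
There is nothing to prove if $\nu_n=ns$. Otherwise, since $\rank T(1/2)=ns-\nu_n$, some minor $\psi$ of $T$ of order $ns-\nu_n$ is not identically zero. It is bounded by \eqref{eq:defect}, so its radial limits are nonzero almost everywhere on the circle.

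Suppose that the boundary value $f(e^{i\theta}X)$ exists and has $1$ as a singular value of multiplicity greater than $\nu_n$. Then \eqref{eq:defect} shows that $T(te^{i\theta})\to0$ on a subspace of dimension $\nu_n+1$ as $t\uparrow1$. Therefore $\psi(te^{i\theta})\to0$. So this happens only for a null set of $\theta$, and the lemma follows from Fubini's theorem.
\end{proof}

The following proposition is the main tool of the paper. It produces solutions of the equation $L(W)(x,v)=0$ that continue from the exterior region to the interior of the domain.

\begin{prop}\label{prop:polynomial}
There are polynomial maps $W\mapsto(x_i(W),v_i(W))$, $1\leq i\leq\nu_n$, with coefficients in $\C^n\otimes(\cH^p\oplus\C^s)$, such that $(x_i(W),v_i(W))\in\cE(W)$ for every $nq\times np$ matrix $W$. The vectors $v_i(W)$ are linearly independent outside a proper algebraic subset.
\end{prop}
\begin{proof}
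Let $\Omega'\subset\Omega_n$ be the set of matrices that still satisfy $W^*W>I$ after any one of their rows is deleted. This set is open. It is nonempty because $nq-1\geq np$: it contains a large multiple of any matrix with no vanishing maximal minor.

Fix $W\in\Omega'$ and a row index $a$. Then $W$ has an admissible left inverse $Y$ whose $a$-th column is zero. The same $Y$ remains admissible when we change the $a$-th row of $W$ arbitrarily. So, as a function of a single entry in this row, $T(W,Y)$ is affine, and the operator in \eqref{eq:x} is constant.

Choose a polydisc $\Delta\subset\Omega'$ of regular points. By Lemma \ref{lem:exterior}, the projections of the spaces $\cE(W)$ to $\C^{ns}$ form a holomorphic subbundle of rank $\nu_n$ over $\Delta$. After shrinking $\Delta$, we can find $\nu_n$ coordinate functionals on $\C^{ns}$ that are independent on every fiber. Let $v_1(W),\ldots,v_{\nu_n}(W)$ be the dual basis of the fiber. These vectors are holomorphic in $W$.

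Now vary one entry of $W$ and keep the others fixed. Then $v_i(W)$ is the unique solution of a system of linear equations whose coefficients are affine in that entry. By Cramer's rule it is a rational function of the entry. By (F1), the $v_i$ are rational. We multiply them by a common denominator and so assume that they are polynomials.

For $W\in\Delta$ let $x_i(W)$ be the unique vector with $(x_i(W),v_i(W))\in\cE(W)$. It is given by \eqref{eq:x} for every admissible $Y$. A holomorphic choice of $Y$ shows that $x_i$ is holomorphic. The choice of $Y$ made in the second paragraph shows that, in each entry of $W$ separately, $x_i$ is a polynomial of degree at most $\deg v_i$. Hence only finitely many Taylor coefficients of $x_i$ are nonzero, and $x_i$ is a polynomial. The polynomial identity $L(W)(x_i(W),v_i(W))=0$ holds on $\Delta$, and so it holds everywhere.
\end{proof}

Let $\cG_n\subset\cH$ be the linear span of the components of all vectors $x$ such that $(x,v)\in\cE(W)$ for some $v$ and some regular $W\in\Omega_n$.

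\begin{cor}\label{cor:constant}
The space $\cG_n$ is finite dimensional, and $\nu_n=n\kappa_n$ for an integer $0\leq\kappa_n\leq\min(r,s)$. For almost every $X\in\partial_n$ we have
\[
\dim\ker(I-f(X)f(X)^*)=n\kappa_n .
\]
\end{cor}
\begin{proof}
Let $\cG$ be the finite dimensional space spanned by the components of the coefficients of the polynomials $x_i$. The restriction of $L(W)$ to $\C^n\otimes(\cG^p\oplus\C^s)$ is the value at $W$ of a finite matrix of free polynomials of degree at most one. Its nullity is at least $\nu_n$ on a dense set, and hence everywhere. At a regular point its kernel must therefore be all of $\cE(W)$. Thus $\cG_n\subset\cG$ and the generic nullity is $\nu_n$. By (F2), $n$ divides $\nu_n$.

Put $\eta_i=Cx_i+Dv_i$. By \eqref{eq:inside}, $v_i(W)=f(W^*)^*\eta_i(W)$ whenever $\|W\|<1$. Since the $v_i$ are generically independent, $\nu_n\leq n\min(r,s)$. By (F3), for almost every $X\in\partial_n$ the vectors $v_i(X^*)$ are independent and the radial limit $f(X)$ exists. For such an $X$ we get
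\[
v_i(X^*)=f(X)^*\eta_i(X^*).
\]
In particular, the $\eta_i(X^*)$ are independent. Since $X^*$ is an isometry, \eqref{eq:energy} shows that $f(X)^*$ is isometric on their span. So the kernel has dimension at least $\nu_n$, and Lemma \ref{lem:upper} gives equality.
\end{proof}

So far we have worked on a single level. To compare levels, note that the direct sum of regular points of $\Omega_n$ and $\Omega_{n'}$ lies in $\Omega_{n+n'}$. Therefore
\begin{equation}\label{eq:subadditive}
\nu_{n+n'}\leq\nu_n+\nu_{n'} .
\end{equation}
When equality holds, we get a bound on $\dim\cG_n$ that does not depend on $n$.

\begin{lem}\label{lem:triangular}
Assume that $\nu_{n+n'}=\nu_n+\nu_{n'}$, and let $W'\in\Omega_{n'}$ be regular. Then $\cG_n\subset\cG_{n+n'}$,
\begin{equation}\label{eq:range}
\C^{n'}\otimes\cG_n^q\subset L(W')\big(\C^{n'}\otimes(\cG_{n+n'}^p\oplus\C^s)\big),
\end{equation}
and $(q-p)\dim\cG_n\leq s-\kappa_{n'}$.
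\end{lem}
\begin{proof}
Let $W\in\Omega_n$ be regular. If $\Xi$ is a small $n'q\times np$ matrix, then
\[
W''=\begin{pmatrix}W&0\\\Xi&W'\end{pmatrix}\in\Omega_{n+n'} .
\]
The space $\cE(W'')$ consists of the solutions of
\[
L(W)(x,v)=0,\qquad L(W')(x',v')=\Xi x .
\]
It projects to $\cE(W)$ with kernel $\cE(W')$, and its dimension is at least $\nu_{n+n'}=\nu_n+\nu_{n'}$. Hence the projection is onto and $W''$ is regular. Thus, for every $(x,v)\in\cE(W)$, the second equation has a solution, and the components of $x$ and $x'$ lie in $\cG_{n+n'}$. As $W$, $x$ and $\Xi$ vary, the vectors $\Xi x$ span $\C^{n'q}\otimes\cG_n$. This proves the first two claims.

Let $Y$ be admissible for $W'$. Its kernel in $\C^{n'q}$ has dimension $n'(q-p)$. By \eqref{eq:range} and Lemma \ref{lem:exterior}, the space $(\ker Y)\otimes\cG_n$ is contained in the range of $T(W',Y)$. That range has dimension $n's-\nu_{n'}$, and the last claim follows.
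\end{proof}

We can now describe the normal form. Let $\Phi=(\Phi_{ij})_{i,j=1}^2\in\cS(r+s',s+r')$ be rational inner, with $\Phi_{11}$ of size $r\times s$ and $\Phi_{22}(0)=0$. The Schwarz lemma gives $\|\Phi_{22}(X)\|\leq\|X\|$. So for every $g\in\cS(r',s')$ we can form the linear fractional (Redheffer) transform
\[
R_\Phi(g)=\Phi_{11}+\Phi_{12}\,g\,(I-\Phi_{22}\,g)^{-1}\Phi_{21}.
\]

\begin{lem}\label{lem:converse}
The function $h=R_\Phi(g)$ belongs to $\cS(r,s)$. At every $X\in\partial_n$ at which its radial limit exists, $\dim\ker(I-h(X)h(X)^*)\geq n(r-r')$.
\end{lem}
\begin{proof}
The equation $h(X)v=\eta$ means that $(\eta,\xi_1)=\Phi(X)(v,\xi_2)$ and $\xi_2=g(X)\xi_1$ for some $\xi_1$ and $\xi_2$. Since $\Phi(X)$ and $g(X)$ are contractions, $\|\eta\|\leq\|v\|$.

For the second claim we may assume that $r'<r$. For $t<1$ choose a subspace of $\ker\Phi_{12}(tX)^*$ of dimension $n(r-r')$. On it $h(tX)^*$ agrees with $\Phi_{11}(tX)^*$. Let $E$ be a limit point of these subspaces as $t\uparrow1$. On $E$ we have $\Phi_{12}(X)^*=0$ and $h(X)^*=\Phi_{11}(X)^*$. Since $\Phi(X)$ is a coisometry, $h(X)^*$ is isometric on $E$.
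\end{proof}

\begin{prop}\label{prop:factor}
Let $n\geq1$, $\kappa=\kappa_n$ and $m=\lfloor(s-\kappa)/(q-p)\rfloor$. Assume that $\kappa_{kn}=\kappa$ for $1\leq k\leq m+2$. Then there is an integer $0\leq\mu\leq m$ such that $f=R_\Phi(g)$, where $\Phi$ is rational inner of degree at most $\mu$, $\Phi_{22}(0)=0$, and $g\in\cS(r',s')$ with
\[
r'=r-\kappa,\qquad s'=s-\kappa-(q-p)\mu .
\]
\end{prop}
\begin{proof}
Fix a regular point $W'\in\Omega_n$ and put $\cG_0=\{0\}$. We apply Lemma \ref{lem:triangular} to the pairs of levels $(kn,n)$ for $1\leq k\leq m+1$. It shows that
\[
\cG_0\subset\cG_n\subset\cG_{2n}\subset\cdots\subset\cG_{(m+1)n}
\]
is a chain of $m+2$ spaces of dimension at most $m$. Hence $\cG_{kn}=\cG_{(k+1)n}$ for some $0\leq k\leq m$. Denote this space by $\cG$ and its dimension by $\mu$, and let
\[
\cV=\{(x,v)\in\cG^p\oplus\C^s: Ax+Bv\in\cG^q\}.
\]
A vector of $\C^n\otimes(\cG^p\oplus\C^s)$ is mapped by $L(W')$ into $\C^n\otimes\cG^q$ if and only if it lies in $\C^n\otimes\cV$. By \eqref{eq:range}, which is trivial when $k=0$, the operator $L(W')$ maps $\C^n\otimes\cV$ onto $\C^n\otimes\cG^q$. The kernel of this map is all of $\cE(W')$, because $\cG_n\subset\cG$. Counting dimensions, we get
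\[
\dim\cV=q\mu+\kappa .
\]
Since $U\cV\subset\cG^q\oplus\C^r$, we can form the spaces
\[
\cV_1=(\cG^p\oplus\C^s)\ominus\cV,\qquad\cV_2=(\cG^q\oplus\C^r)\ominus U\cV .
\]
They have dimensions $s'$ and $r'$, respectively.

Let $\cK=\cH\ominus\cG$. Then $U$ restricts to a unitary from $\cK^p\oplus\cV_1$ onto $\cK^q\oplus\cV_2$. This restriction is a realization of some $g\in\cS(r',s')$. We also define a unitary
\[
U_0\colon(\cG^p\oplus\C^s)\oplus\cV_2\to(\cG^q\oplus\C^r)\oplus\cV_1,\qquad U_0(\xi+\xi_1,\xi_2)=(U\xi+\xi_2,\xi_1),
\]
where $\xi\in\cV$, $\xi_1\in\cV_1$ and $\xi_2\in\cV_2$. It is a realization, with state space $\cG$, of a rational inner function $\Phi$. Since $U_0(0,\xi_2)=(\xi_2,0)$, we have $\Phi_{22}(0)=0$.

It remains to check that $f=R_\Phi(g)$. Let $X$ be a point of $\fD_{p,q}$ on any level, and let $U(Xy,v)=(y,\eta)$. Write $y=y_0+y_1$, where $y_0$ has components in $\cG$ and $y_1$ has components in $\cK$. Write $(Xy_0,v)=\xi+\xi_1$ according to the decomposition $\cV\oplus\cV_1$. Then, for some $\xi_2$,
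\[
U(Xy_1,\xi_1)=(y_1,\xi_2),\qquad(y_0,\eta)=U\xi+\xi_2 .
\]
By \eqref{eq:system}, the first equation gives $\xi_2=g(X)\xi_1$. The second says that $U_0(Xy_0,v,\xi_2)=(y_0,\eta,\xi_1)$, and so $(\eta,\xi_1)=\Phi(X)(v,\xi_2)$. Eliminating $\xi_1$ and $\xi_2$, we get $\eta=R_\Phi(g)(X)v$.
\end{proof}

\begin{thm}\label{thm:main}
Let $1\leq p<q$, let $r,s\geq1$, and let $f$ be a contractive $r\times s$ matrix of nc functions on $\fD_{p,q}$.
\begin{enumerate}
\item[(i)] For every $n$ there is an integer $\kappa_n$ such that $\dim\ker(I-f(X)f(X)^*)=n\kappa_n$ for almost every $X\in\partial_n$.
\item[(ii)] Let $\kappa=\min_n\kappa_n$. Then $\kappa_n=\kappa$ for every $n\geq r\,((s+2)!)^r$. Moreover,
\[
f=\Phi_{11}+\Phi_{12}\,g\,(I-\Phi_{22}\,g)^{-1}\Phi_{21},
\]
where $\Phi$ is rational inner of degree at most $(s-\kappa)/(q-p)$, $\Phi_{22}(0)=0$, and $g$ is a contractive matrix of nc functions with $r-\kappa$ rows. Conversely, every function of this form satisfies $\kappa_n\geq\kappa$ for all $n$.
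\item[(iii)] Let $r\leq s$ and $m=\lfloor(s-r)/(q-p)\rfloor$. Assume that, for one level $n\geq m+2$, we have $\rank(I-f(X)f(X)^*)<n$ on a subset of $\partial_n$ of positive measure. Then $f$ is rational inner of degree at most $m$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (i) is Corollary \ref{cor:constant}, and the converse in (ii) is Lemma \ref{lem:converse}.

To prove the rest of (ii), note that $\kappa_{kn}\leq\kappa_n$ for all $k$ and $n$ by \eqref{eq:subadditive}. Put $n_j=((s+2)!)^j$. The $r+2$ integers $\kappa_{n_0}\geq\cdots\geq\kappa_{n_{r+1}}$ lie in $[0,r]$. So $\kappa_{n_j}=\kappa_{n_{j+1}}$ for some $j\leq r$, and we denote this value by $\kappa'$. For $1\leq k\leq s+2$ the number $kn_j$ is a multiple of $n_j$ and a divisor of $n_{j+1}$. Hence $\kappa_{kn_j}=\kappa'$. Proposition \ref{prop:factor} now gives the required formula with $\kappa'$ in place of $\kappa$. By Lemma \ref{lem:converse}, $\kappa_n\geq\kappa'$ for all $n$, and so $\kappa'=\kappa$.

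If $n\geq rn_j$, write $n=kn_j+l$ with $0\leq l<n_j$. Then \eqref{eq:subadditive} gives
\[
n\kappa_n\leq kn_j\kappa+lr<n(\kappa+1).
\]
Since $\kappa_n$ is an integer, $\kappa_n=\kappa$.

In (iii), the hypothesis and (i) force $\kappa_n=r$. For $1\leq k<n$ we have
\[
nr=\nu_n\leq\nu_k+\nu_{n-k}\leq kr+(n-k)r,
\]
and so $\kappa_k=r$. In particular $\kappa_1=\cdots=\kappa_{m+2}=r$, and Proposition \ref{prop:factor} applies on the first level with $r'=0$. Thus $f=\Phi_{11}$ consists of the first $r$ rows of $\Phi$. Deleting the corresponding other rows from the realization of $\Phi$ leaves a coisometric realization of $f$ of dimension at most $m$.
\end{proof}

In particular, $\|f(X)\|=1$ almost everywhere on every level if and only if $f=R_\Phi(g)$ for some $g$ with fewer rows than $f$. When $f$ is a row, the rank condition in (iii) says only that $\|f(X)\|=1$, and we obtain the following dichotomy.

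\begin{cor}\label{cor:dichotomy}
Let $d\geq2$, let $f\colon\fB_d\to\overline{\fB_e}$ be an nc map, and put $m=\lfloor(e-1)/(d-1)\rfloor$. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] The map $f$ is rational inner of degree at most $m$, and it sends every coisometry to a coisometry.
\item[(b)] For every $n\geq m+2$ we have $\|f(X)\|<1$ for almost every $X\in\partial_n$.
\end{enumerate}
\end{cor}

For example, a nonconstant scalar function in the unit ball of $H^\infty(\fB_d)$ satisfies (b) with $m=0$. The case $m=1$ gives a gap theorem, which for $s=q$ characterizes the automorphisms among the self maps.

\begin{cor}\label{cor:gap}
Let $f\colon\fD_{p,q}\to\fD_{p,s}$ be an nc map with $p\leq s<2q-p$. Assume that for some $n\geq3$ we have $\rank(I-f(X)f(X)^*)<n$ on a subset of $\partial_n$ of positive measure. Then $s\geq q$ and $f(X)=\varphi\big((X\ \ 0)\big)$ for an automorphism $\varphi$ of $\fD_{p,s}$.
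\end{cor}
\begin{proof}
The linear fractional automorphisms of $\fD_{p,s}$ act transitively on the first level, extend continuously to the closure, and preserve the rank of $I-ZZ^*$ (see \cite{HKMS}). So we may assume that $f(0)=0$. By Theorem \ref{thm:main}(iii), $f$ has a coisometric realization with $\dim\cH\leq1$ and $D=0$. Then $CC^*=I_p$, so $\dim\cH=1$ and $C$ is unitary. Next, $AC^*=0$ gives $A=0$, and hence $BB^*=I_q$. Thus $f(X)=CXB$, which has the required form.
\end{proof}

\section{Application to Multiplier Algebras of Noncommutative Complete Pick Spaces}\label{sec:application}

Let $\fW\subset\fB_e$ be the common zero set of a family of bounded nc functions. The algebra $H^\infty(\fW)$ of bounded nc functions on $\fW$ is the multiplier algebra of the complete Pick space obtained by restricting the nc Szeg\H{o} kernel to $\fW$. Every element of $H^\infty(\fW)$ extends to a bounded nc function on $\fB_e$ \cite{SSS1}. We write $\widetilde{\fW}$ for the set of all tuples similar to a point of $\fW$, and we note that $\widetilde{\fW}\cap\fB_e=\fW$. By \cite{SSS2}, a weak-$*$ continuous isomorphism $H^\infty(\fW)\to H^\infty(\fB_d)$ is composition with an nc biholomorphism $f\colon\widetilde{\fB}_d\to\widetilde{\fW}$.

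When $d=1$ there is great freedom in the choice of $f$. Alpay, Putinar and Vinnikov \cite{APV} showed that every sufficiently smooth transversal embedding of the closed disc in a closed ball induces an isomorphism of multiplier algebras. For $d\geq2$ the completely contractive isomorphisms turn out to depend on only finitely many parameters.

\begin{thm}\label{thm:iso}
Let $2\leq d<\infty$, let $e<\infty$, and let $\fW\subset\fB_e$ be a subvariety. Let $\alpha\colon H^\infty(\fW)\to H^\infty(\fB_d)$ be a weak-$*$ continuous completely contractive isomorphism. Then $\alpha(h)=h\circ f$, where $f$ is rational inner of degree at most $(e-1)/(d-1)$. If $e<2d-1$, then $\fW$ is the image of the coordinate ball $\fB_d\subset\fB_e$ under an automorphism of $\fB_e$, and $\alpha$ is completely isometric.
\end{thm}
\begin{proof}
Let $f$ be the biholomorphism that implements $\alpha$. On $\fB_d$ it is the image under $\alpha$ of the row of coordinate functions, so $\|f(X)\|\leq1$ there. Since $f(0)$ is a scalar point of $\fW$, we have $\|f(0)\|<1$. The maximum principle on the discs through the origin then shows that $f(\fB_d)\subset\fB_e$, and hence $f(\fB_d)\subset\fW$. The coordinates of $f^{-1}$ belong to $H^\infty(\fW)$, so $f^{-1}$ is continuous on every level of $\fW$.

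Suppose that $X\in\partial_n$ and that the radial limit $f(X)$ is a strict contraction. Then $f(X)\in\fW$, because $\fW(n)$ is closed in $\fB_e(n)$. Therefore
\[
X=\lim_{t\uparrow1}f^{-1}(f(tX))=f^{-1}(f(X))\in\widetilde{\fB}_d .
\]
This is impossible. Indeed, summing over all words $w$ of length $k$, we have $\sum_{|w|=k}X^wX^{w*}=I$ for every $k$, while these sums tend to zero on $\widetilde{\fB}_d$. So $\|f(X)\|=1$ almost everywhere on every level, and Corollary \ref{cor:dichotomy} gives the first claim.

If $e<2d-1$, then Corollary \ref{cor:gap} shows that $f$ is the coordinate inclusion followed by an automorphism of $\fB_e$. Its image is a subvariety with the same similarity envelope as $\fW$, and so it equals $\fW$. Thus $f$ is a bijection from $\fB_d$ onto $\fW$, and $\alpha$ is completely isometric.
\end{proof}

\begin{example}
In larger codimension $\alpha$ need not come from an automorphism. Let $e=d+d^2$, let $f(X)=2^{-1/2}\big((X_i)_i,(X_iX_j)_{i,j}\big)$, and let $\fW$ be cut out by the equations $Y_{ij}=\sqrt2\,Y_iY_j$. Then $f$ maps $\widetilde{\fB}_d$ onto $\widetilde{\fW}$. The pull back of the Szeg\H{o} kernel is $\sum_wc_{|w|}X^wTZ^{w*}$, where
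\[
\sum_{k\geq0}c_kt^k=\Big(1-\frac t2-\frac{t^2}2\Big)^{-1},\qquad c_k=\frac23+\frac13\Big(-\frac12\Big)^k .
\]
Since $1/2\leq c_k\leq1$, this is the kernel of the Fock space with an equivalent norm. So composition with $f$ is a completely contractive isomorphism of $H^\infty(\fW)$ onto $H^\infty(\fB_d)$.
\end{example}

\begin{example}
The degree bound is attained. Let $f$ be the row with entries $z_1^m$ and $z_1^kz_j$, for $0\leq k<m$ and $2\leq j\leq d$. It has $e=m(d-1)+1$ entries. A telescoping sum shows that it maps $\fB_d$ into $\fB_e$ and coisometries to coisometries. Its restriction to the line $(t,0,\ldots,0)$ has degree $m$, so it has no realization of dimension less than $m$.
\end{example}

\begin{example}
The level in Corollary \ref{cor:dichotomy} has to grow with $e$. Fix $n$, and let $u_1$ be a nonzero homogeneous polynomial identity of $M_n(\C)$ in $d$ variables, whose coefficient vector has norm one. Extend it to an orthonormal basis $u_1,\ldots,u_e$ of the homogeneous polynomials of the same degree. For any $\psi$ in the unit ball of $H^\infty(\fB_d)$, the row $(u_1\psi,u_2,\ldots,u_e)$ is contractive and maps $\partial_n$ to coisometries. It is not rational if $\psi$ is not.
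\end{example}

\begin{example}
The assumption $p<q$ cannot be dropped. If $p=q$ and $\theta$ is any inner function on the disc, then $X\mapsto\theta(X)$ is a contractive $p\times p$ matrix of nc functions. Its boundary values are unitary almost everywhere on every level, whether or not $\theta$ is rational.
\end{example}

\begin{rem}
Theorem \ref{thm:main} concerns contractive functions, and so Theorem \ref{thm:iso} does not cover arbitrary bounded isomorphisms. Their symbols are only known to preserve the similarity envelopes. One cannot expect these symbols to be rational, because they can be composed with inner automorphisms of $H^\infty(\fB_d)$. When $\fW=\fB_d$, Shamovich \cite{Sha26} recently showed that this is the only obstruction. We do not know whether the same is true for every $\fW\subset\fB_e$ with $e<\infty$.
\end{rem}

\end{document}
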